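\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
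\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[Periodicity in twisted group cohomology]{Periodicity in twisted group cohomology\\ via linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randal-Williams and Wahl gave a connectivity criterion under which a sequence of groups $G_n$ has homological stability with coefficients in any polynomial system $F$. Nagpal and Snowden asked whether the same criterion makes the cohomology $\rH^t(G_n,F_n)$ eventually periodic, as it is for symmetric groups. We prove that, under a finiteness hypothesis and in an explicit linear range, this cohomology is computed by two fixed matrices whose entries are linear recurrence sequences in $n$. It is therefore periodic over finite rings and, by the Skolem--Mahler--Lech theorem, eventually periodic over fields of characteristic zero. For braid groups, periodicity can fail without the finiteness hypothesis. For symmetric monoidal families in characteristic $p$ no finiteness is needed, and we construct a natural periodicity isomorphism with the optimal period. The results apply to general linear groups, automorphism groups of free groups, braid groups and mapping class groups.
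\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main theorem}

Many sequences of groups $G_0\subset G_1\subset\cdots$ have homological stability with twisted coefficients. Randal-Williams and Wahl \cite{RW} gave a uniform explanation. Suppose that $G_n=\Aut(A\oplus X^{\oplus n})$ in a braided monoidal groupoid, and that certain semi-simplicial sets $W_n$ are highly connected. Then $\rH_t(G_n,F_n)$ is eventually independent of $n$ for every coefficient system $F$ of finite degree.

Cohomology behaves differently. The two natural maps
\[
\rH^t(G_{n+1},F_{n+1})\longrightarrow \rH^t(G_n,F_{n+1})\longleftarrow \rH^t(G_n,F_n)
\]
cannot be composed, and stability fails already for $t=0$. For the symmetric groups, Nagpal discovered that periodicity takes its place, and Nagpal and Snowden found the period:

\begin{theorem}[\cite{Na,NS}]\label{thm:NS}
Let $M$ be a finitely generated $\FI$-module of degree $r$ over a field of characteristic $p$, and let $q>r$ be a power of $p$. Then $\dim\rH^t(S_n,M_n)=\dim\rH^t(S_{n+q},M_{n+q})$ for $n\gg0$.
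\end{theorem}

Nagpal and Snowden ask whether the hypotheses of Randal-Williams and Wahl always imply eventual periodicity of cohomology \cite[\S1.6]{NS}. Their method rests on an action of a divided power algebra by transfer maps, so it requires subgroups of finite index. These are not available for braid groups, mapping class groups or $\GL_n(\bZ)$. In this paper we answer the question by describing how $\rH^t(G_n,F_n)$ depends on $n$ over any noetherian ring.

We work with \emph{braided towers}: chains of groups $G_n$ with elements $s_i\in G_{i+1}$ that behave like the standard braid generators. We impose a connectivity condition (W) on $W_n$, involving a slope $\kappa\ge2$ and a constant $N$. The definitions are in \S\ref{s:background}. The setting of \cite[Theorem~A]{RW} is a special case.

Fix a commutative ring $\bk$. A coefficient system $F$ over $\bk$ is \textbf{symmetric} if every $s_i^2$ acts trivially on it. It has \textbf{finite type} if $\bk$ is noetherian and $\rH^j(G_n,F_{n'})$ is finitely generated for all $j$ and all $n\le n'$. For noetherian $\bk$ this holds whenever the $G_n$ are of type $\mathrm{FP}_\infty$ and the $F_n$ are finitely generated $\bk$-modules. A sequence $\bZ\to\bk$ is \textbf{recurrent} if it has the form $n\mapsto\lambda(\tau^nv)$, with $\tau\in\GL_d(\bk)$, $v\in\bk^d$ and $\lambda$ a linear form. For a system of degree $\le r$ at $N$ we put
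\[
n_0(t)=\kappa(t+r+1)+3r+N+4.
\]

\begin{theorem}[Main theorem]\label{mainthm}
Let $G$ be a braided tower satisfying {\rm (W)}, let $F$ be a coefficient system of finite type and of degree $\le r$ at $N$, and let $t\ge0$. There are matrices $\alpha$ and $\beta$ of recurrent sequences, with $\beta\alpha=0$, such that
\[
\rH^t(G_n,F_n)\cong\ker\beta(n)/\im\alpha(n)\qquad\text{for all } n\ge n_0(t).
\]
If $F$ is symmetric, the entries can be taken to be $\bk$-linear combinations of the binomial coefficients $\binom{n}{i}$.
\end{theorem}

Periodicity thus becomes a question about the zeros of linear recurrences.

\begin{corollary}\label{cor:periodic}
Keep the hypotheses of Theorem~\ref{mainthm}.
\begin{enumerate}
\item If $\bk$ is a finite ring, or a field algebraic over $\bF_p$, then the isomorphism class of $\rH^t(G_n,F_n)$ is periodic for $n\ge n_0(t)$.
\item If $\bk$ is a field of characteristic $0$, then $\dim\rH^t(G_n,F_n)$ is eventually periodic. It is eventually constant if $F$ is symmetric.
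\item If $\bk$ is any field of characteristic $p$, then $\dim\rH^t(G_n,F_n)$ is a $p$-automatic sequence, and agrees with a periodic sequence outside a set of density zero. If $F$ is symmetric, it is periodic for $n\ge n_0(t)$, with period a power of $p$.
\end{enumerate}
\end{corollary}

\begin{remark}
The earlier results known to us concern particular families. Harman \cite{Ha} gave another approach to symmetric groups. Nagpal, Sam and Snowden \cite{NSS} adapted the transfer method to $\mathbf{VI}$-modules in non-describing characteristic; those coefficients are generally not of finite degree, so their theorem is independent of ours. For braid groups, Chen \cite{Ch} computed the homology of the reduced Burau representation, and Hoang and Souli\'e \cite{HS} computed the invariants of several classical representations. To our knowledge, even the boundedness of $\dim\rH^t(G_n,F_n)$ was not known in general.
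\end{remark}

\subsection{Quantitative results}

A tower is \textbf{symmetric} if $s_i^2=1$ for all $i$. This holds when it comes from a symmetric monoidal category. For such towers we obtain a canonical isomorphism, with no finiteness assumption on the groups or the coefficients.

\begin{theorem}\label{thm:quant}
Let $G$ be a symmetric tower satisfying {\rm (W)}, and let $F$ be a coefficient system of degree $\le r$ at $N$ over an $\bF_p$-algebra. Let $q>r$ be a power of $p$. There are isomorphisms
\[
\nabla\colon\rH^t(G_{n+q},F_{n+q})\longrightarrow\rH^t(G_n,F_n)\qquad\text{for all } n\ge n_0(t+1),
\]
natural in $F$.
\end{theorem}

This contains Theorem~\ref{thm:NS}, although for symmetric groups the explicit range in \cite{NS} is better than ours. The period cannot be improved (Example~\ref{ex:sharp}).

\subsection{Application: classical families of groups}

The required connectivity is known for all the standard examples. Theorem~\ref{thm:quant} therefore applies to wreath products, to automorphism groups of free groups, and to $\GL_n(R)$ for every ring $R$ of finite stable rank. Theorem~\ref{mainthm} also gives integral information. Let $\Mod_{n,1}$ be the mapping class group of an oriented surface of genus $n$ with one boundary component. In \S\ref{ss:classical} we prove:

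\begin{theorem}\label{thm:integral}
Let $G_n$ be $\GL_n(\bZ)$, $\Sp_{2n}(\bZ)$, the automorphism group of a free group of rank $n$, or $\Mod_{n,1}$. Let $F$ be a coefficient system of finite degree consisting of finitely generated abelian groups. In the last case, assume that $\Mod_{n,1}$ acts on $F_n$ through $\Sp_{2n}(\bZ)$. For each $t$ there are an integer $b$ and quasi-polynomials $f_1,\dots,f_d$ such that
\[
\rH^t(G_n,F_n)\cong\bZ^b\oplus\bZ/f_1(n)\oplus\cdots\oplus\bZ/f_d(n)\qquad\text{for } n\gg0.
\]
\end{theorem}

\subsection{Application: braid groups and Artin groups}

In \S\ref{ss:braid} we show that the differences between Corollary~\ref{cor:periodic} and Theorem~\ref{thm:quant} are necessary. For braid groups the period need not be a power of $p$, and without finite type the dimensions can be finite and unbounded. So the question of \cite{NS} has a negative answer if no finiteness is assumed.

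We also show that the zero set of any recurrent sequence vanishing at $0$, over an infinite field, is detected by the twisted cohomology of one fixed tower of Artin groups. Thus the use of the Skolem--Mahler--Lech theorem cannot be avoided. Over $\bF_p(u)$ we obtain a system of finite type for which $\rH^0(G_n,F_n)\neq0$ exactly when $n+1$ is a power of $p$.

\subsection{Overview of the proofs}

We study all the groups $M(n,m)=\rH^t(G_n,F_{n+m})$ together. The braid group $B_m$ acts on $M(n,m)$, and there are two ways to add a strand. The transition map of $F$ gives $x\colon M(n,m)\to M(n,m+1)$, and restriction gives $y\colon M(n+1,m)\to M(n,m+1)$. We call this structure a graded bimodule. The hypothesis on $F$ makes it polynomial with respect to $x$. Repeated use of Quillen's stability argument shows that it is also polynomial with respect to $y$.

If the quotient $z=x^{-1}y$ made sense, it would identify $M(n+1,m)$ with $M(n,m)$. We show that for large $m$ it does make sense, and is invertible, on each piece of a finite filtration. All dependence on $n$ therefore lies in the extensions between these pieces. A vanishing theorem for $\mathrm{Ext}$ groups shows that these extensions are defined over the ring of recurrent sequences. Finally, a finite resolution by shifts recovers the case $m=0$. This last step is modeled on the resolutions by shifts in \cite{Na,NS}.

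For Theorem~\ref{thm:quant} we construct $z^q$ directly. An elementary abelian $p$-group permutes $q$ new strands transitively. A system of degree less than $q$ involves only proper subsets of these strands, and the only fixed proper subset is the empty one. Localization in equivariant cohomology, as in \cite{Qu}, then makes $x^q$ invertible.

\subsection{Open problems}

One case of the question in \cite{NS} is not completely settled here. Our aperiodic example over $\bF_p(u)$ is a module over the braid groupoid in the sense of Krannich \cite{Kr}, but we have not realized it in a pre-braided category. Can the exceptional set in Corollary~\ref{cor:periodic}(c) be infinite in the narrower setting of \cite{RW}?

Krannich's framework also includes spaces that are not aspherical, such as moduli spaces of high-dimensional manifolds. The results of \S\ref{s:bimod} are purely algebraic, and we expect them to apply there. We have not constructed the necessary bimodules.

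\subsection{Outline of paper}

We set up towers and coefficient systems in \S\ref{s:background}. The theory of bimodules is developed in \S\ref{s:bimod}. In \S\ref{s:coh} we apply it to group cohomology and prove the main results. Applications and examples are in \S\ref{s:app}.

\section{Background on coefficient systems}\label{s:background}

\subsection{Braided towers}

A \textbf{braided tower} is a chain of groups $G_0\subset G_1\subset\cdots$ with elements $s_i\in G_{i+1}$, for $i\ge1$, such that $s_i$ centralizes $G_{i-1}$ and $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$. It follows that $s_i$ and $s_j$ commute for $|i-j|\ge2$.

Let $W_n$ be the semi-simplicial set whose set of $(\ell-1)$-simplices is $G_n/G_{n-\ell}$, for $1\le\ell\le n$, with face maps
\[
d_i(gG_{n-\ell})=g\,s_{n-\ell+i}\cdots s_{n-\ell+1}\,G_{n-\ell+1}\qquad(0\le i<\ell).
\]
We fix integers $\kappa\ge2$ and $N\ge1$ throughout, and consider the condition
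\begin{equation}
\widetilde{\rH}_{j-1}(W_n;\bZ)=0\quad\text{for all } j\ge0 \text{ and } n\ge\kappa j+N.\tag{W}
\end{equation}

\subsection{Coefficient systems and their degree}

A \textbf{coefficient system} $F$ consists of $\bk[G_n]$-modules $F_n$ and $G_n$-equivariant maps $x\colon F_n\to F_{n+1}$ such that $s_{n+1}x^2=x^2$ on $F_n$. For the symmetric groups these are the $\FI$-modules.

The \textbf{shift} $\Sigma F$ has terms $(\Sigma F)_n=F_{n+1}$ and transition maps $s_{n+1}x$. The maps $x$ form a morphism $F\to\Sigma F$. We write $\Delta F$ for its cone, and define $\Delta$ on complexes in the same way. We say that $F$ has \textbf{degree $\le r$ at $N$} if the complex $(\Delta^{r+1}F)_n$ is acyclic for $n\ge N$. Here $r\ge0$. This notion goes back to Dwyer \cite{Dw}. Both this condition and (W) persist when $N$ is increased, so we may use the same $N$ in both.

\subsection{Comparison with homogeneous categories}

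The following is a translation of definitions; see also \cite[\S7]{Kr}.

\begin{proposition}\label{prop:RW}
Let $\cC$ be a pre-braided category that is locally homogeneous at $(A,X)$, in the sense of \cite{RW}, with braiding $b$. Put $G_n=\Aut(A\oplus X^{\oplus n})$ and $s_i=A\oplus X^{\oplus i-1}\oplus b_{X,X}^{-1}$.
\begin{enumerate}
\item $G$ is a braided tower, and $W_n$ is the semi-simplicial set $W_n(A,X)$ of \cite{RW}. If this is $\frac{n-2}{\kappa}$-connected for all $n\ge1$, then {\rm (W)} holds with $N=1$.
\item A coefficient system of degree $r$ at $N$ in the sense of \cite{RW} gives one of degree $\le r$ at $N$ in the sense above.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\iota_V\colon0\to V$ for the unique map. The pre-braiding satisfies $b_{U,V}\circ(U\oplus\iota_V)=\iota_V\oplus U$.

(a) Local homogeneity says that $G_n\to G_{n+1}$ is injective and that $\Hom(X^{\oplus\ell},A\oplus X^{\oplus n})=G_n/G_{n-\ell}$. The $i$th face map in \cite{RW} is precomposition with $X^{\oplus i}\oplus\iota_X\oplus X^{\oplus\ell-1-i}$. Since $X^{\oplus i}\oplus\iota_X=b_{X^{\oplus i},X}^{-1}\circ(\iota_X\oplus X^{\oplus i})$, this is our $d_i$.

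(b) Put $V=A\oplus X^{\oplus n}$, $F_n=F(V)$ and $x=F(V\oplus\iota_X)$. The relation $s_{n+1}x^2=x^2$ holds because $0$ is initial. By the hexagon identity, the maps $F(b_{V,X})$ identify $F\to\Sigma F$ with the suspension map $F\to F(X\oplus-)$ of \cite{RW}. Their definition requires this map to be injective for $n\ge N$, with cokernel of degree $r-1$ in the same or a larger range. So $\Delta F$ is quasi-isomorphic to the cokernel for $n\ge N$, and we conclude by induction on $r$.
\end{proof}

\section{Bimodules and linear recurrences}\label{s:bimod}

\subsection{Generalities}

Let $\sigma_1,\dots,\sigma_{m-1}$ be the standard generators of the braid group $B_m$. Put $h_i=\sigma_i\cdots\sigma_1$, with $h_0=1$. The braid relations give
\begin{equation}\label{eq:h}
h_j\sigma_{i+1}=\sigma_ih_j\qquad(1\le i<j).
\end{equation}

\begin{definition}
A \textbf{bimodule} $M$ consists of $\bk[B_m]$-modules $M_m$, for $m\ge0$, and linear maps $x,y\colon M_m\to M_{m+1}$ such that, on $M_m$,
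\begin{equation}\label{eq:rel}
x\sigma_i=\sigma_ix,\quad y\sigma_i=\sigma_{i+1}y,\quad xy=yx,\quad\sigma_{m+1}x^2=x^2,\quad\sigma_1y^2=y^2.
\end{equation}
A \textbf{graded bimodule} consists of $\bk[B_m]$-modules $M(n,m)$ and maps
\[
x\colon M(n,m)\to M(n,m+1),\qquad y\colon M(n+1,m)\to M(n,m+1)
\]
satisfying the same relations. Here $n$ ranges over $\bZ$ or over a half-line $n\ge n_1$. In either case, $M$ is \textbf{symmetric} if every $\sigma_i^2$ acts trivially.
\end{definition}

One should think of $x$ as adding a strand on the right, and of $y$ as adding one on the left. A bimodule $S$ gives a \textbf{constant} graded bimodule $(n,m)\mapsto S_m$. For a graded bimodule put $(TM)(n,m)=M(n+1,m)$. On ungraded bimodules $T$ denotes the identity. With this convention, the rest of this subsection and all of the next apply to both kinds.

We define two exact shift functors, both with $m$th term $M_{m+1}$. Their structure maps on the $m$th term are
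\[
\Sigma M\colon\ (\sigma_i,\ \sigma_{m+1}x,\ y),\qquad\qquad\Sigma'M\colon\ (\sigma_{i+1},\ x,\ \sigma_1^{-1}y).
\]

\begin{lemma}\label{lem:shift}
These formulas define bimodules, and $x\colon M\to\Sigma M$ and $y\colon TM\to\Sigma'M$ are morphisms. Acting by $h_m$ on the $m$th term gives a natural isomorphism $\Sigma'M\to\Sigma M$.
\end{lemma}

\begin{proof}
For $\Sigma M$, the first, second and fifth relations in \eqref{eq:rel} are clear. The third is $y\sigma_{m+1}x=\sigma_{m+2}xy$. The square of the new $x$ is $\sigma_{m+2}\sigma_{m+1}x^2$. It is fixed by $\sigma_{m+1}$, by the braid relation and the identity $\sigma_{m+2}x^2=x^2$ on $M_{m+1}$. So $\Sigma M$ is a bimodule.

The elements $h_m$ intertwine the structure maps of $\Sigma'M$ and $\Sigma M$, by \eqref{eq:h} and the identities
\[
h_{m+1}x=\sigma_{m+1}xh_m,\qquad h_{m+1}\sigma_1^{-1}y=yh_m.
\]
Hence $\Sigma'M$ is a bimodule isomorphic to $\Sigma M$. That $x$ and $y$ are morphisms is immediate from \eqref{eq:rel}.
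\end{proof}

We thus have two natural transformations with the same target,
\[
x\colon M\to\Sigma M,\qquad\hat y=h_my\colon TM\to\Sigma M.
\]
An ungraded bimodule is \textbf{diagonal} if $\hat y=x$.

Let $w$ be one of the morphisms $x\colon M\to\Sigma M$ and $y\colon TM\to\Sigma'M$. We write $\partial_wM$ for its cokernel and $\Delta_wM$ for its cone, and we extend $\Delta_w$ to complexes. The formulas show that $T$, $\Sigma$ and $\Sigma'$ commute, that $\Sigma'(x_M)=x_{\Sigma'M}$, and that $\Sigma(y_M)=y_{\Sigma M}$. It follows that
\begin{equation}\label{eq:commute}
\Delta_x\Delta_y\cong\Delta_y\Delta_x.
\end{equation}

\subsection{Polynomial bimodules}

We call $M$ \textbf{negligible} if it vanishes for $m\gg0$. \emph{In the graded case, ``$m\gg0$'' always means uniformly in $n$.} For $w\in\{x,y\}$, we write $\deg_wM\le-1$ if $M$ is negligible. For $r\ge0$, we write $\deg_wM\le r$ if $w$ has negligible kernel and $\deg_w\partial_wM\le r-1$. We call $M$ \textbf{polynomial} if both degrees are finite.

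These notions do not change if $M$ is replaced by the sub-bimodule $M_{\ge c}$ formed by the terms with $m\ge c$. If $\deg_wM\le r$, then $\Delta_w^{r+1}M$ has negligible cohomology. The results of this subsection are variants of familiar facts about polynomial functors; compare \cite{DV,MPP}.

\begin{lemma}\label{lem:gen}
If $\deg_wM$ is finite, then any quotient of $M$ on which $w$ acts by zero is negligible.
\end{lemma}

\begin{proof}
We claim that, for $m\gg0$, the $m$th term of $M$ is spanned by braid translates of the image of $w$. This is clear if $M$ is negligible. In general it holds for $\partial_wM$ by induction on the degree. Now $(\partial_wM)_m=M_{m+1}/wM_m$, and the structure map $w$ of $\partial_wM$ is induced by a braid translate of $w$. So the claim holds for $M$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:cohpoly}
Let $Y$ be a complex of bimodules. If $\rH^j(\Delta_w^{r+1}Y)$ is negligible for all $j\le t$, then $\deg_w\rH^jY\le r$ for all $j\le t$.
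\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=-1$ being trivial. Let $Z^j$ be the kernel of the morphism $w$ for the bimodule $\rH^jY$. There are exact sequences
\[
0\to\partial_w\rH^jY\to\rH^j(\Delta_wY)\to Z^{j+1}\to0.
\]
For $j\le t$ the middle term has $w$-degree $\le r-1$, by induction. Since $w$ acts by zero on $Z^{j+1}$, Lemma~\ref{lem:gen} shows that $Z^{j+1}$ is negligible for all $j\le t$. Hence $Z^j$ is negligible and $\deg_w\partial_w\rH^jY\le r-1$ for $j\le t$.
\end{proof}

\begin{corollary}\label{cor:closure}
Polynomial bimodules are closed under $T$, $\Sigma$, kernels, cokernels and images. If $M'\subset M$ are both polynomial, then $\deg_xM'\le\deg_xM$.
\end{corollary}

\begin{proof}
The case of $T$ is clear. The functor $\Sigma$ commutes with $y$ and $\partial_y$, and the isomorphic functor $\Sigma'$ commutes with $x$ and $\partial_x$. So $\Sigma$ does not raise either degree. For kernels and cokernels, apply Proposition~\ref{prop:cohpoly} to a complex with two terms. An image is the kernel of the map to a cokernel.

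For the last statement, $x$ is injective on the polynomial bimodule $M/M'$ for $m\gg0$. Hence $\partial_xM'\to\partial_xM$ is injective for $m\gg0$, and we conclude by induction on $\deg_xM$.
\end{proof}

\subsection{The structure of polynomial bimodules}

The next lemma constructs the operator $x^{-1}y$.

\begin{lemma}\label{lem:z}
Let $M$ be a polynomial graded bimodule on $n\ge n_1$, with $\deg_xM\le r$ and $r\ge0$. On $n\ge n_1+1$ there are a polynomial sub-bimodule $U\subset M$ and a morphism $z\colon TU\to U$ such that:
\begin{enumerate}
\item $\deg_x(M/U)\le r-1$;
\item $\hat y=xz$;
\item $z\colon U(n+1,m)\to U(n,m)$ is bijective for $n\ge n_1+2$.
\end{enumerate}
The same holds for ungraded $M$, with $z$ an automorphism of $U$.
\end{lemma}

\begin{proof}
Up to reindexing, $TM$ is the restriction of $M$ to $n\ge n_1+1$. Let $U'$ be the sub-bimodule of this restriction corresponding to the kernel of
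\[
TM\xrightarrow{\ \hat y\ }\Sigma M\longrightarrow\partial_xM.
\]
By Corollary~\ref{cor:closure}, $U'$ and $M/U'$ are polynomial, and $\deg_x(M/U')\le\deg_x\partial_xM\le r-1$. Choose $c$ so that $x$ and $y$ are injective on $M$ and on $M/U'$ for $m\ge c$. Put $U=U'_{\ge c}$. Then (a) holds.

Let $u\in U(n+1,m)$, with $n\ge n_1+1$ and $m\ge c$. By definition $\hat yu=xv$ for a unique $v\in M(n,m)$. Since $xv=\hat yu$ lies in $U'$, and $x$ is injective on $M/U'$, we have $v\in U$. Put $zu=v$. Then (b) holds. Moreover $z$ is a morphism, because $\hat y$ is one and $x\colon U\to\Sigma U$ is an injective one.

The map $z$ is injective because $y$ is. Its cokernel is polynomial. The identity $\hat yu=xzu=zxu$ shows that $y$ acts by zero on this cokernel. But $y$ is also injective on it for $m\gg0$. So the cokernel vanishes for $n\ge n_1+2$ and $m\gg0$, and (c) holds after increasing $c$. In the ungraded case, omit the index $n$ throughout.
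\end{proof}

\begin{proposition}\label{prop:filtration}
Let $M$ be a polynomial graded bimodule on $n\ge n_1$, with $\deg_xM\le r$. On $n\ge n_1+r+2$, it has a finite filtration in which each graded piece is either negligible, or isomorphic to the constant graded bimodule on a diagonal polynomial bimodule of $x$-degree $\le r$.
\end{proposition}

\begin{proof}
Take $U$ as in Lemma~\ref{lem:z}. For $n\ge n_1+2$, powers of $z$ identify $U(n,m)$ with $U(n_1+2,m)$, compatibly with $x$ and the $\sigma_i$. Under these identifications $\hat y$ becomes $x$. So $U$ has the required form. Now apply induction on $r$ to $M/U$, which is defined on $n\ge n_1+1$ and has $x$-degree $\le r-1$.
\end{proof}

\subsection{A criterion for polynomiality}

In this subsection $Y$ is a complex of graded bimodules, indexed by $n\in\bZ$ and concentrated in cohomological degrees $\ge0$. Let $\Omega Y(n,m)$ be the total complex of
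\[
Y(n,m)\to Y(n-1,m+1)\to Y(n-2,m+2)\to\cdots,
\]
where the first term is column $0$ and the map out of column $\ell$ is $\sum_{i=0}^{\ell}(-1)^ih_iy$. To see that this is a complex, let a prime denote the substitution $\sigma_i\mapsto\sigma_{i+1}$. Then \eqref{eq:h} gives
\begin{equation}\label{eq:simplicial}
h_jh_i'=h_ih_{j-1}'\sigma_1\qquad(i<j).
\end{equation}
Since $\sigma_1y^2=y^2$, the terms in the square of the differential cancel in pairs.

A family of complexes $Z(n,m)$ is \textbf{$b$-null} if $\rH^jZ(n,m)=0$ for all $j$, all $m$ and all $n\ge\kappa j+b$. Put $D_w=\Delta_w[-1]$. This functor preserves complexes concentrated in degrees $\ge0$. The following lemma is Quillen's stability argument, in the form used in \cite[\S3]{RW}.

\begin{lemma}\label{lem:quillen}
If $\Omega Y$ and $D_xY$ are $b$-null, then $D_yY$ is $(b+2)$-null.
\end{lemma}

\begin{proof}
If $n\ge\kappa(i+1)+b$, then $x$ is surjective on $\rH^iY(n,-)$, and so $\rH^iY(n,m)=x^m\rH^iY(n,0)$. By \eqref{eq:rel},
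\begin{equation}\label{eq:trivial}
B_m\text{ acts trivially on }\rH^iY(n,m)\quad\text{if } n\ge\kappa(i+1)+b.
\end{equation}

We must show that, for $n\ge\kappa j+b+2$, the map
\[
y\colon\rH^iY(n+1,m)\to\rH^iY(n,m+1)
\]
is injective for $i=j$ and surjective for $i=j-1$. We use induction on $j$. Consider the first quadrant spectral sequence
\[
E_1^{\ell,i}=\rH^iY(n+1-\ell,m+\ell)\ \Longrightarrow\ \rH^{\ell+i}\Omega Y(n+1,m).
\]
Its abutment vanishes in total degree $j$. The differential $d_1$ out of column $0$ is $y$. Whenever \eqref{eq:trivial} applies to its target, $d_1$ out of column $\ell$ is $y$ for even $\ell$ and zero for odd $\ell$. In particular $d_1$ vanishes on $E_1^{1,j-1}$, since $n-1\ge\kappa j+b$. So the kernel and cokernel in question are $E_2^{0,j}$ and $E_2^{1,j-1}$.

These two groups receive no higher differentials. It therefore suffices to show that $E_2^{\ell,i}=0$ when $\ell+i=j+1$ and $\ell\ge2$.

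Suppose $\ell$ is even. Then $n-\ell\ge\kappa(i+1)+b\ge\kappa i+b+2$. So the differential out of $E_1^{\ell,i}$ is $y$, and it is injective by the inductive hypothesis for $i<j$.

Suppose $\ell$ is odd. Then $\kappa(\ell-2)\ge\ell-1$, and hence $n+1-\ell\ge\kappa(i+1)+b+2$. So the differential into $E_1^{\ell,i}$ is $y$, and it is surjective by the inductive hypothesis for $i+1<j$.
\end{proof}

\begin{definition}
The complex $Y$ is \textbf{$r$-regular} if $\Omega Y$ is $N$-null and $\Delta_x^{r+1}Y(n,m)$ is acyclic for all $n\ge N$ and all $m$.
\end{definition}

\begin{theorem}\label{thm:layers}
Let $Y$ be $r$-regular and let $j\le t$. On $n\ge n_0(t)$, the graded bimodule $\rH^jY$ has a filtration as in Proposition~\ref{prop:filtration}.
\end{theorem}

\begin{proof}
We have $\Omega TY(n,m)=\Omega Y(n+1,m)$ and $\Omega\Sigma Y(n,m)=\Omega Y(n,m+1)$. Also $\Sigma'\cong\Sigma$, and $\Omega$ commutes with cones. Hence $\Omega Y_i$ is $N$-null for each of the complexes
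\[
Y_i=D_x^{r-i}D_y^iY\qquad(0\le i\le r).
\]
The complex $D_xY_0$ is $N$-null by hypothesis, and $D_yY_i\cong D_xY_{i+1}$ for $i<r$ by \eqref{eq:commute}. Applying Lemma~\ref{lem:quillen} to $Y_0,\dots,Y_r$ in turn, we find that $D_y^{r+1}Y$ is $(N+2r+2)$-null.

Put $n_1=\kappa(t+r+1)+N+2r+2$. On $n\ge n_1$, neither $\Delta_x^{r+1}Y$ nor $\Delta_y^{r+1}Y$ has cohomology in degrees $\le t$. By Proposition~\ref{prop:cohpoly}, both degrees of $\rH^jY$ are $\le r$ on this half-line. Now apply Proposition~\ref{prop:filtration}, noting that $n_0(t)=n_1+r+2$.
\end{proof}

\subsection{Resolutions by shifts}\label{ss:K}

Theorem~\ref{thm:layers} gives information only for large $m$, while we are interested in $m=0$. The complex $D_x^{r+1}Y$ is the total complex of a cube with $Y$ at the initial vertex. Let $KY$ be the kernel of the projection $D_x^{r+1}Y\to Y$, shifted by $[1]$. There is a natural exact triangle
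\[
D_x^{r+1}Y\to Y\to KY\to.
\]
The complex $KY$ has a natural finite filtration with pieces $\Sigma^jY[1-j]$, where $1\le j\le r+1$. In particular, $K$ preserves quasi-isomorphisms. Note that $K$ is constructed from $x$ and the $\sigma_i$ alone, one value of $n$ at a time. Iterating, we obtain:

\begin{lemma}\label{lem:K}
Let $c\ge0$.
\begin{enumerate}
\item $K^cY$ has a natural finite filtration with pieces $\Sigma^mY[-i]$, where $m\ge c$ and $i\ge0$.
\item If $Y$ is $r$-regular, then $Y\to K^cY$ is a quasi-isomorphism on $n\ge N$.
\end{enumerate}
\end{lemma}

\subsection{Descent to recurrent sequences}

In this subsection $\bk$ is noetherian, $t$ is fixed, and graded bimodules are restricted to $n\ge n_0=n_0(t)$. We treat two cases in parallel.
\begin{itemize}
\item In the \emph{general case}, a polynomial is \textbf{admissible} if it is monic and its constant term is a unit. We let $\cS$ be the class of ungraded polynomial bimodules whose terms are finitely generated $\bk$-modules.
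\item In the \emph{symmetric case}, the admissible polynomials are the powers of $X-1$. We also require the members of $\cS$ to be symmetric and diagonal.
\end{itemize}

For a $\bk$-module $V$, let $V^\infty$ be the module of sequences $(v_n)_{n\ge n_0}$ in $V$, and put $(\phi v)_n=v_{n+1}$. Let $\Lambda\subset\bk^\infty$ be the set of sequences killed by $f(\phi)$ for some admissible $f$. Such a sequence extends uniquely to a solution of its recurrence on $\bZ$.

In the general case $\Lambda$ consists of the recurrent sequences, by companion matrices and the Cayley--Hamilton theorem. Taking direct sums and tensor products of matrices shows that it is a ring. In the symmetric case $\Lambda$ is the ring spanned by the $\binom ni$. We write $\bk_n$ for $\bk$, regarded as a $\Lambda$-algebra by evaluation at $n$.

Let $f$ be admissible. A solution of $f(\phi)v=v'$ exists for any $v'$, and is freely determined by its first $\deg f$ terms. So $f(\phi)$ is surjective on $V^\infty$, and its kernel is $V\otimes\Lambda_f$, where $\Lambda_f\subset\Lambda$ is free of rank $\deg f$. It follows that $\Lambda$ is flat over $\bk$, and that $V\otimes\Lambda$ is the union of these kernels. Consequently
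\[
Q(V)=V^\infty/(V\otimes\Lambda)
\]
is an exact functor of $V$, and $f(\phi)$ is bijective on $Q(V)$ for every admissible $f$.

If $M$ is an ungraded bimodule, we make $M\otimes\Lambda$, $M^\infty$ and $Q(M)$ into bimodules by letting $x$ and the $\sigma_i$ act termwise, and replacing $y$ by $y\phi$. Let $\cD$ be the Verdier quotient of the bounded derived category of ungraded bimodules by the complexes with negligible cohomology.

\begin{proposition}\label{prop:vanish}
If $S$ is diagonal and $M\in\cS$, then $\Hom_{\cD}(S,Q(M)[i])=0$ for all $i$.
\end{proposition}

\begin{proof}
We use induction on $\deg_xM$; there is nothing to prove if $M$ is negligible. In the general case take $U\subset M$ and $z$ as in Lemma~\ref{lem:z}. In the symmetric case take $U=M$ and $z=1$. The result holds for $M/U$ by induction, so it suffices to prove it for $U$.

It also holds for $\partial_xU$ by induction. In the symmetric case we must check here that $\partial_xU$ is diagonal. On the $m$th term of $\Sigma U$, the map $\hat y$ is $h_my=\sigma_{m+1}^{-1}x$, and the map $x$ is $\sigma_{m+1}x$. These agree since $\sigma_{m+1}^2=1$.

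We claim that $z\phi-1$ is an automorphism of $Q(U)$. This can be checked for each $m$ separately. There is an admissible $f$ with $f(z^{-1})=0$ on $U_m$. This is trivial in the symmetric case. In the general case $z^{-1}$ and $z$ are both integral over $\bk$. So $z^{-1}$ is a root of a monic polynomial $f_1$, and of a polynomial $f_2$ with constant term $1$. We take $f=X^ef_1+f_2$ with $e$ large. Now $\phi-z^{-1}$ divides the bijective operator $f(\phi)=f(\phi)-f(z^{-1})$ in the commutative ring $\bk[\phi,z^{-1}]$. This proves the claim.

Consider the natural transformation $\delta=\hat y-x$ from the identity to $\Sigma$. Both $\Sigma$ and $\delta$ pass to $\cD$. On $S$ we have $\delta=0$, while on $Q(U)$ we have $\delta=x\circ(z\phi-1)$. By the claim, there is an exact triangle in $\cD$
\[
Q(U)\xrightarrow{\ \delta\ }\Sigma Q(U)\longrightarrow Q(\partial_xU)\longrightarrow.
\]
For any $\xi\colon S\to Q(U)[i]$, naturality gives $\delta\circ\xi=\Sigma\xi\circ\delta=0$. So $\xi$ factors through $Q(\partial_xU)[i-1]$, and is therefore zero.
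\end{proof}

A \textbf{$\Lambda$-bimodule} is an ungraded bimodule whose terms are $\Lambda$-modules, such that $x$ and the $\sigma_i$ are $\Lambda$-linear and $y(au)=\phi(a)y(u)$. A graded bimodule $M$ gives a $\Lambda$-bimodule $\Pi M$, with
\[
(\Pi M)_m=\prod_{n\ge n_0}M(n,m),\qquad(yu)_n=y(u_{n+1}).
\]
The functor $\Pi$ is exact and preserves negligible objects.

Define $\cD_\Lambda$ from $\Lambda$-bimodules just as $\cD$ was defined from bimodules. The functor $-\otimes\Lambda$ is left adjoint to the forgetful functor. Both are exact and preserve negligible objects, so they induce an adjunction between $\cD$ and $\cD_\Lambda$.

The category $\cD_\Lambda$ is the filtered colimit, over $c$, of the quotients by the complexes that are acyclic for $m\ge c$. So a morphism, or a morphism of exact triangles, in $\cD_\Lambda$ can be evaluated at every sufficiently large $m$. The result is a morphism, or a morphism of exact triangles, in the derived category of $\Lambda$.

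Let $\cT\subset\cD_\Lambda$ be the full triangulated subcategory generated by the objects $S\otimes\Lambda$, with $S\in\cS$ diagonal.

\begin{definition}
Let $Z$ be a bounded complex of graded bimodules. A \textbf{model} of $Z$ is a morphism $L\to\Pi Z$ in $\cD_\Lambda$, with $L\in\cT$, such that:
\begin{enumerate}
\item $\Hom(L',L)\to\Hom(L',\Pi Z)$ is bijective for all $L'\in\cT$;
\item for $m\gg0$ and all $n\ge n_0$, projection to the $n$th factor induces a quasi-isomorphism $L_m\otimes^{\mathrm L}_\Lambda\bk_n\to Z(n,m)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:model}
Negligible graded bimodules have models, and so does the constant graded bimodule on any diagonal $S\in\cS$. The class of complexes having a model is closed under cohomological shifts and extensions.
\end{lemma}

\begin{proof}
A negligible graded bimodule has the model $0$. If $Z$ is constant on $S$, then $\Pi Z=S^\infty$, and we use the inclusion $S\otimes\Lambda\to S^\infty$. Its cone is $Q(S)$, so (a) follows from Proposition~\ref{prop:vanish} and the adjunction. Condition (b) holds because $\Lambda$ is flat over $\bk$.

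Closure under shifts is clear. Let $Z'\to Z\to Z''\to$ be an exact triangle, and let $L'$ and $L''$ be models of $Z'$ and $Z''$. By (a) for $L'$, the composite
\[
L''[-1]\to\Pi Z''[-1]\to\Pi Z'
\]
lifts to $L'$. Let $L$ be the cone of the lift. Choose $L\to\Pi Z$ so as to obtain a morphism of exact triangles. It satisfies (a) and (b) by the five lemma.
\end{proof}

\begin{theorem}\label{thm:descent}
Let $Y$ be an $r$-regular complex such that every $\rH^jY(n,m)$ is a finitely generated $\bk$-module. In the symmetric case, assume also that every $\rH^jY$ is symmetric. Then there is a bounded above complex $P$ of finitely generated free $\Lambda$-modules such that
\[
\rH^j(P\otimes_\Lambda\bk_n)\cong\rH^jY(n,0)\qquad\text{for all } j\le t\text{ and } n\ge n_0(t).
\]
\end{theorem}

\begin{proof}
Let $Z$ be the restriction of $\tau_{\le t}Y$ to $n\ge n_0$. By Theorem~\ref{thm:layers} and Lemma~\ref{lem:model}, it has a model $L\to\Pi Z$. Replacing $L$ by an isomorphic object of $\cD_\Lambda$, we may assume that this is a map of complexes.

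A complex of $\Lambda$-modules is \emph{pseudo-coherent} if it is quasi-isomorphic to a bounded above complex of finitely generated free modules. Such complexes form a triangulated subcategory \cite[Tag~064N]{St}. It contains $V\otimes\Lambda$ for every finitely generated $\bk$-module $V$, since $\bk$ is noetherian and $\Lambda$ is flat. As $L\in\cT$, we can choose $c$ so that, for all $m\ge c$, the complex $L_m$ is pseudo-coherent and condition (b) holds.

Put $P=(K^cL)_0$. Projection to the $n$th factor commutes with $x$ and the $\sigma_i$, so it induces a map
\[
P\otimes^{\mathrm L}_\Lambda\bk_n\to K^cZ(n,0).
\]
By Lemma~\ref{lem:K}(a), $P$ is pseudo-coherent and this map is a quasi-isomorphism for all $n\ge n_0$. The same lemma shows that $K^c(\tau_{>t}Y)$ has no cohomology in degrees $\le t$. Hence, for $j\le t$,
\[
\rH^jK^cZ(n,0)\cong\rH^jK^cY(n,0)\cong\rH^jY(n,0),
\]
where the last isomorphism is Lemma~\ref{lem:K}(b). Finally, replace $P$ by a quasi-isomorphic bounded above complex of finitely generated free modules.
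\end{proof}

\section{Cohomology of coefficient systems}\label{s:coh}

\subsection{The complex $\Gamma(F)$}

Fix a braided tower $G$. An \textbf{equivariant bimodule} consists of $\bk[G_n\times B_m]$-modules $M(n,m)$, for $n,m\ge0$, and $G_n$-equivariant maps
\[
x\colon M(n,m)\to M(n,m+1),\qquad y\colon M(n+1,m)\to M(n,m+1).
\]
We impose the first four relations in \eqref{eq:rel}, and replace the fifth by
\begin{equation}\label{eq:equivariant}
\sigma_1y^2=y^2s_{n-1}\quad\text{on } M(n,m).
\end{equation}
These objects are the representations of a quiver with relations, so they form an abelian category with enough injectives. The invariants $M(n,m)^{G_n}$ form a graded bimodule, which we extend by zero to $n<0$.

A coefficient system $F$ gives an equivariant bimodule $\widetilde F(n,m)=F_{n+m}$. Here $\sigma_i$ acts by $s_{n+i}$, the map $x$ is the transition map, and $y$ is the identity.

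\begin{lemma}\label{lem:inj}
If $I$ is an injective equivariant bimodule, then $I(n,m)$ is an injective $\bk[G_n]$-module.
\end{lemma}

\begin{proof}
It suffices to show that the functor $M\mapsto M(n,m)$, with values in $\bk[G_n]$-modules, has an exact left adjoint. For a $\bk[G_n]$-module $V$, put
\[
\mathcal I(V)(n-a,a+m+c)=\bk[B_{a+m+c}]\otimes_{\bk[B_a\times B_c]}V\qquad(0\le a\le n,\ c\ge0),
\]
and let all other terms be zero. The subgroup $B_a$ braids the first $a$ strands, and acts on $V$ through $\sigma_i\mapsto s_{n-a+i}$. The subgroup $B_c$ braids the last $c$ strands, and acts trivially on $V$. The group $G_{n-a}$ acts through $V$.

Define $x(w\otimes v)=w\otimes v$ and $y(w\otimes v)=w'\otimes v$, with the prime as in \eqref{eq:simplicial}. This is an equivariant bimodule. A $G_n$-map $f\colon V\to M(n,m)$ extends uniquely to $\mathcal I(V)$, by $w\otimes v\mapsto wy^ax^cf(v)$. So $\mathcal I$ is the left adjoint. It is exact because a group algebra is free over the group algebra of a subgroup.
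\end{proof}

Choose an injective resolution $\widetilde F\to I^\bullet$, and put
\[
\Gamma(F)(n,m)=I^\bullet(n,m)^{G_n}.
\]
This is a complex of graded bimodules, functorial in $F$ up to homotopy. By Lemma~\ref{lem:inj},
\begin{equation}\label{eq:gamma}
\rH^j\Gamma(F)(n,m)=\rH^j(G_n,F_{n+m}),
\end{equation}
and $\sigma_i$ acts on this group through the automorphism $s_{n+i}$ of the coefficients.

\begin{proposition}\label{prop:regular}
If $G$ satisfies {\rm (W)} and $F$ has degree $\le r$ at $N$, then $\Gamma(F)$ is $r$-regular.
\end{proposition}

\begin{proof}
The complex $\Delta_x^{r+1}I^\bullet(n,m)$ is built from the $G_n$-equivariant maps $x$ and $\sigma_i$. It is a bounded below complex of injective $\bk[G_n]$-modules, quasi-isomorphic to $(\Delta^{r+1}F)_{n+m}$. For $n\ge N$ it is therefore contractible. Taking invariants, we see that $\Delta_x^{r+1}\Gamma(F)(n,m)$ is acyclic.

Now fix $n\ge0$ and $m$. To an equivariant bimodule $M$ we attach a complex $C(M)$ of $\bk[G_n]$-modules. For $0\le\ell\le n$, its $\ell$th term is the coinduced module
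\[
C^\ell(M)=\{f\colon G_n\to M(n-\ell,m+\ell)\mid f(gu)=u^{-1}f(g)\text{ for } u\in G_{n-\ell}\}.
\]
The differential is
\[
(df)(g)=\sum_{i=0}^{\ell}(-1)^ih_iy\,f(g\bar h_i),\qquad\bar h_i=s_{n-\ell-1+i}\cdots s_{n-\ell}.
\]
For $f\in C^\ell(M)$, relation \eqref{eq:equivariant} gives $\sigma_1y^2f(gs_{n-\ell-1})=y^2f(g)$. Together with \eqref{eq:simplicial}, this shows that $d^2=0$.

Each functor $C^\ell$ is exact, and takes injectives to injective $\bk[G_n]$-modules. The $G_n$-invariants of $C^\ell(M)$ are the constant functions with values in $M(n-\ell,m+\ell)^{G_{n-\ell}}$. So the invariants of the total complex of $C(I^\bullet)$ form the complex $\Omega\Gamma(F)(n,m)$. This complex therefore computes the hypercohomology of $G_n$ with coefficients in $C(\widetilde F)$.

Sending $f$ to the function $gG_{n-\ell}\mapsto gf(g)$ identifies $C(\widetilde F)$ with the augmented cochain complex of $W_n$ with coefficients in $F_{n+m}$, with the $(\ell-1)$-cochains in degree $\ell$. Suppose $n\ge\kappa j+N$. By (W) and the universal coefficient theorem, $C(\widetilde F)$ has no cohomology in degrees $\le j$. Its hypercohomology then vanishes in those degrees too. So $\Omega\Gamma(F)$ is $N$-null.
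\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Proposition~\ref{prop:regular} and \eqref{eq:gamma}, the complex $\Gamma(F)$ satisfies the hypotheses of Theorem~\ref{thm:descent}. If $F$ is symmetric then so is each $\rH^j\Gamma(F)$, and we use the symmetric case of that theorem. Let $\alpha$ and $\beta$ be the differentials of $P$ into and out of degree $t$.
\end{proof}

To deduce Corollary~\ref{cor:periodic} we use two theorems on the set of $n\ge0$ at which a linear recurrence sequence over a field vanishes. In characteristic $0$, this set is the union of a finite set and finitely many arithmetic progressions; this is the Skolem--Mahler--Lech theorem \cite{Le}. In characteristic $p$, Derksen \cite{De} showed that it is $p$-automatic, and is the union of a set of density zero and finitely many arithmetic progressions.

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
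In case (a) every element of $\GL_d(\bk)$ has finite order, so $\alpha$ and $\beta$ are periodic. Over a field, the dimension of $\ker\beta(n)/\im\alpha(n)$ is determined by which minors of $\alpha(n)$ and $\beta(n)$ vanish. There are finitely many minors, and each is a recurrent sequence. The two theorems just quoted give the first assertions of (b) and (c).

If $F$ is symmetric, the entries are linear combinations of binomial coefficients. In characteristic $0$ the minors are then polynomials in $n$. In characteristic $p$, the coefficient $\binom ni$ is periodic with period any power of $p$ exceeding $i$.
\end{proof}

\subsection{Bounds on the period}

In this subsection $G$ is a symmetric tower, $\bk$ is an $\bF_p$-algebra, and $q>r$ is a power of $p$. We construct $\Gamma(F)$ using only equivariant bimodules on which $\sigma_i^2=1$. Lemma~\ref{lem:inj} still holds, with symmetric groups in place of braid groups in its proof, and hence so does Proposition~\ref{prop:regular}. Thus $\Gamma(F)$ is an $r$-regular complex of symmetric graded bimodules.

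Let $E\subset S_q$ be an elementary abelian $p$-group acting simply transitively on $[q]=\{1,\dots,q\}$. Let $\epsilon\in\rH^*(E,\bF_p)$ be the product of the Bocksteins of all nonzero classes in $\rH^1(E,\bF_p)$. It is not a zero divisor, and it restricts to zero on every proper subgroup. Put $R=\rH^*(E,\bF_p)[\epsilon^{-1}]$, and fix a linear map $\rho\colon R^0\to\bF_p$ with $\rho(1)=1$.

For a bounded below complex $Z$ of $\bk[E]$-modules, put
\[
\cH(Z)=\rH^*(E,Z)[\epsilon^{-1}].
\]
This is a cohomological functor. By Shapiro's lemma it vanishes on complexes induced from proper subgroups. If $E$ acts trivially on $Z$, then $\cH(Z)=\rH^*(Z)\otimes_{\bF_p}R$.

Let $Y$ be a bounded below complex of symmetric graded bimodules. Let $E$ act on $Y(n,q+m)$ through the first $q$ letters. Write $x_q$ for $x^q$ followed by the block permutation that moves the $q$ new letters to the front. The maps
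\[
Y(n+q,m)\xrightarrow{\ y^q\ }Y(n,q+m)\xleftarrow{\ x_q\ }Y(n,m)
\]
are $E$-equivariant, for the trivial action on the outer terms.

\begin{lemma}\label{lem:smith}
If $\Delta_x^qY(n,m)$ is acyclic, then $\cH(x_q)$ is an isomorphism.
\end{lemma}

\begin{proof}
Forgetting $y$, we may regard $Y(n,-)$ as a complex of $\FI$-modules. Then $\Delta_x^qY(n,m)$ is the total complex of the $E$-equivariant cube $J\mapsto Y(n,J\sqcup[m])$, indexed by the subsets $J\subset[q]$. The constant cube with value $Y(n,m)$ maps to this cube, and its total complex is also acyclic. So the cube of cones
\[
Z_J=\operatorname{cone}\big(Y(n,m)\to Y(n,J\sqcup[m])\big)
\]
has acyclic total complex.

Filter this total complex by $|J|$. The piece $Z_\emptyset$ is acyclic. For $0<i<q$, no subset of size $i$ is fixed by $E$. So the piece with $|J|=i$ is a sum of complexes induced from proper subgroups, and $\cH$ vanishes on it. Hence $\cH$ vanishes on the remaining piece. This piece is $Z_{[q]}$ twisted by the sign character, which is trivial on $E$ over $\bF_p$. Since $Z_{[q]}$ is the cone of $x_q$, the lemma follows.
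\end{proof}

Under the hypothesis of the lemma, we define $\nabla$ to be the composite
\[
\rH^jY(n+q,m)\xrightarrow{\ y^q\ }\cH^j\big(Y(n,q+m)\big)\cong\bigoplus_i\rH^iY(n,m)\otimes R^{j-i}\longrightarrow\rH^jY(n,m).
\]
The last map is projection to the summand $i=j$, followed by $1\otimes\rho$. The map $\nabla$ is natural in $Y$, and is compatible with long exact sequences in cohomology.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Put $Y=\Gamma(F)$, restricted to $n\ge n_0(t+1)$. Since $q\ge r+1$, the map $\nabla$ is defined for $Y$ at every $(n,m)$. It is natural in $F$. We must show that it is bijective in degree $t$ when $m=0$.

We first show that it is bijective in degrees $j\le t+1$ when $m\gg0$. By Theorem~\ref{thm:layers}, the bimodules $\rH^jY$ have finite filtrations whose pieces have $x$-degree $\le r$. So, for $m\gg0$, the map $\nabla$ is defined for all terms and pieces of these filtrations, and for the truncations $\tau_{\le j}Y$. By naturality for the maps
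\[
Y\longleftarrow\tau_{\le j}Y\longrightarrow\rH^jY[-j],
\]
the map $\nabla$ for $Y$ in degree $j$ agrees with the map $\nabla$ for the bimodule $\rH^jY$.

On a symmetric diagonal bimodule, $y=h_m^{-1}x$ is the $\FI$-module map that inserts a letter at the front. So $y^q=x_q$, and $\nabla$ is the identity on the corresponding constant graded bimodule. Hence $\nabla$ is bijective on each piece of the filtration for $m\gg0$, and so on $\rH^jY$. Choose $c$ so that this holds for all $m\ge c$ and $j\le t+1$.

Consider complexes for which $\nabla$ is defined at $(n,0)$. Call such a complex \emph{good} if $\nabla$ is bijective there in degrees $\le t$ and injective in degree $t+1$. By the four lemmas, an extension of good complexes is good. The map $\nabla$ for $\Sigma^mY$ at $(n,0)$ is the map $\nabla$ for $Y$ at $(n,m)$. So $\Sigma^mY[-i]$ is good for $m\ge c$ and $i\ge0$. By Lemma~\ref{lem:K}, $K^cY$ is good, and therefore so is $Y$.
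\end{proof}

\begin{example}\label{ex:sharp}
Let $G_n=S_n$ and $r\ge1$. Let $F_n$ be the kernel of the augmentation on the $\bF_p$-permutation module of $r$-element subsets of $[n]$. Then $F$ has degree $\le r$ at $r$. For $n\ge r$, the group $\rH^0(S_n,F_n)$ is nonzero exactly when $p$ divides $\binom nr$. By Lucas's theorem, the least eventual period of this condition is the least power of $p$ exceeding $r$.
\end{example}

\section{Applications}\label{s:app}

\subsection{Integral cohomology of classical families}\label{ss:classical}

The treatment of greatest common divisors in the next proof is standard; compare \cite{CLS}.

\begin{proposition}\label{prop:quasi}
In Theorem~\ref{mainthm}, suppose that $\bk=\bZ$ and $F$ is symmetric. For $n\gg0$, the rank of $\rH^t(G_n,F_n)$ is constant, and its torsion subgroup is a direct sum of a fixed number of cyclic groups whose orders are quasi-polynomials in $n$.
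\end{proposition}

\begin{proof}
The entries of $\alpha$ and $\beta$ are integer-valued polynomials, so the ranks of $\alpha(n)$ and $\beta(n)$ are eventually constant. Since $\im\beta(n)$ is torsion-free, the torsion subgroup in question is that of $\coker\alpha(n)$. Its invariant factors are the ratios $e_i(n)/e_{i-1}(n)$, where $e_i(n)$ is the greatest common divisor of the $i\times i$ minors of $\alpha(n)$, and $i$ is at most the eventual rank.

Write these minors as $gu_1,\dots,gu_s$, where $g\in\bQ[n]$, and where $u_1,\dots,u_s\in\bZ[n]$ have no common factor in $\bQ[n]$. Some $\bZ[n]$-linear combination of the $u_j$ is a nonzero integer $a$. So $\gcd_ju_j(n)$ divides $a$, and depends only on $n$ modulo $a$. Hence $e_i(n)=|g(n)|\gcd_ju_j(n)$ is eventually a quasi-polynomial.

On each residue class for a suitable modulus, $e_i/e_{i-1}$ is therefore eventually a rational function. It takes integer values, so it is a polynomial.
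\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
After a fixed shift of the index, each of the four families arises as in Proposition~\ref{prop:RW}, with $W_n(A,X)$ being $\frac{n-2}{2}$-connected; see \cite[\S5]{RW} and the references there. All of these groups are of type $\mathrm{FP}_\infty$, so $F$ has finite type.

The first three towers are symmetric. In $\Mod_{n,1}$, the element $s_i$ acts on the homology of the surface by exchanging two hyperbolic planes. So $s_i^2$ maps to the identity of $\Sp_{2n}(\bZ)$. Thus $F$ is symmetric in every case, and Proposition~\ref{prop:quasi} applies.
\end{proof}

For coefficient systems on $\Mod_{n,1}$ that do not factor through the symplectic group, the general case of Theorem~\ref{mainthm} and Corollary~\ref{cor:periodic} still apply.

\subsection{Braid groups and Artin groups}\label{ss:braid}

The tower $G_n=B_n$, with $s_i=\sigma_i$, satisfies (W) with $\kappa=2$ \cite[\S5]{RW}. Let $\bk$ be a field, let $\tau$ be an automorphism of a vector space $V$, and let $\lambda\colon V\to V'$ be a linear surjection. The Burau representation of $B_n$ on $V^n$ lets $\sigma_i$ act on coordinates $i$ and $i+1$ by
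\[
(a,b)\mapsto\big((1-\tau)a+\tau b,\ a\big).
\]
Appending a zero coordinate makes these into a coefficient system of degree $\le1$. The map $(v_i)\mapsto\lambda(\sum\tau^{i-1}v_i)$ is a morphism to the constant system $V'$, and it is surjective for $n\ge1$. So its kernel $F$ has degree $\le1$ at $1$.

The $B_n$-invariants of $V^n$ are the vectors $(v,\dots,v)$. Hence, for $n\ge1$,
\begin{equation}\label{eq:burau}
\rH^0(B_n,F_n)=\{v\in V\mid\lambda(v+\tau v+\cdots+\tau^{n-1}v)=0\}.
\end{equation}

\begin{example}
Take $V=V'=\bk$ and $\lambda=1$, and let $\tau$ be a root of unity of order $d>1$. Then $F$ is the reduced Burau representation, and $\rH^0(B_n,F_n)\ne0$ exactly when $d$ divides $n$. This is well known; see \cite{HS}. So nontrivial periods occur in characteristic $0$, and periods prime to $p$ occur in characteristic $p$.
\end{example}

\begin{example}
Let $\bk=\overline{\bF}_p$, and let $F$ be the direct sum of the systems in the previous example over all roots of unity $\tau\ne1$. Like its summands, it has degree $1$ in the sense of \cite{RW}. The dimension of $\rH^0(B_n,F_n)$ is the number of $n$th roots of unity other than $1$. This is finite for all $n\ge1$, and equals $n-1$ when $p\nmid n$. So the finite type hypothesis cannot be removed from Corollary~\ref{cor:periodic}.
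\end{example}

For $n\ge1$, let $A_n$ be the group obtained from $B_n$ by adjoining a generator $\gamma$ that commutes with $\sigma_2,\dots,\sigma_{n-1}$. Put $A_0=1$. The group $A_n$ is the Artin group of a path whose first edge is labeled $\infty$. The maps $A_n\to A_{n+1}$ are injective \cite{vdL}, so these groups form a braided tower with $s_i=\sigma_i$.

\begin{lemma}
The groups $A_n$ are of type $\mathrm{FP}_\infty$, and the tower satisfies {\rm (W)} with $\kappa=2$ and some $N$.
\end{lemma}

\begin{proof}
For $j\ge1$, the group $A_j$ is an HNN extension of $B_j$ along $B_j'=\langle\sigma_2,\dots,\sigma_{j-1}\rangle\cong B_{j-1}$. Braid groups are of type $\mathrm{FP}_\infty$, so $A_j$ is too. Inducing the augmented chain complex of the Bass--Serre tree up to $A_n$ gives an exact sequence
\[
0\to\bZ[A_n/B_j']\to\bZ[A_n/B_j]\to\bZ[A_n/A_j]\to0\qquad(1\le j\le n),
\]
whose first map is $gB_j'\mapsto g\gamma B_j-gB_j$.

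The face maps from $j$ to $j+1$ are right multiplications by words in $\sigma_{j+1},\dots,\sigma_{n-1}$, and these commute with $\gamma$. So in simplicial degrees $\le n-2$ we have a short exact sequence of augmented chain complexes. Its first two terms are induced from those of $W_{n-1}$ and $W_n$ for the braid tower. Its last term is that of $W_n$ for the Artin tower. Choose $N\ge2$ for which the braid tower satisfies (W). If $n\ge2i+N$ then $i\le n-2$, and the long exact sequence shows that $\widetilde\rH_{i-1}(W_n)=0$ for the Artin tower.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $\bk$ be an infinite field, and let $a$ be a nonzero recurrent sequence with $a(0)=0$. There is a coefficient system $F$ for the tower $A_n$, of finite type and of degree $\le1$ at $1$, such that for all $n\ge1$
\[
\dim\rH^0(A_n,F_n)=\begin{cases}1&\text{if } a(n)=0,\\0&\text{otherwise.}\end{cases}
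\]
\end{theorem}

\begin{proof}
Write $a(n+1)-a(n)=\lambda(\tau^nv)$, where $\tau$ is an automorphism of a finite-dimensional space $V$. Both $v\in V$ and $\lambda\colon V\to\bk$ are nonzero. Choose a linear map $\nu\colon V\to\ker\lambda$ with kernel $\bk v$. Since $\bk$ is infinite, we can rescale $\nu$ so that $1+\nu$ is invertible.

Let $\gamma$ act on $V^n$ by $1+\nu$ in the first coordinate and by the identity in the others. This extends the Burau system to the tower $A_n$. It preserves the subsystem $F$ defined above, because $\lambda\nu=0$. The fixed space of $1+\nu$ is $\bk v$. By \eqref{eq:burau}, $\rH^0(A_n,F_n)$ is spanned by $(v,\dots,v)$ if $\lambda(v+\cdots+\tau^{n-1}v)=a(n)$ vanishes, and is zero otherwise.
\end{proof}

\begin{example}
Let $\bk=\bF_p(u)$ and $a(n)=(1+u)^{n+1}-u^{n+1}-1$. This is Lech's sequence \cite{Le}, shifted by one. It vanishes for $n\ge0$ exactly when $n+1$ is a power of $p$. For the system given by Theorem~\ref{thm:universal}, the sequence $\dim\rH^0(A_n,F_n)$ is not eventually periodic. So the exceptional set in Corollary~\ref{cor:periodic}(c) can be infinite.
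\end{example}

\end{document}
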